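# Bounds for the Number of Points of β(i) Designs of Arbitrary Index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal B$ be a family of $k$-subsets of a $v$-set such that every $(d+2i-1)$-subset meets exactly $\lambda$ members of $\mathcal B$ in at least $d+i$ points. The case $\lambda=1$ is that of $\beta(i)$ designs, for which Bannai and Noda bounded $v$ in terms of $k,d,i$, and which have recently been classified. We treat every index $\lambda$. If $3\le i\le k-d-2$ and $(v,d)\ne(2k,0)$, we show that $v$ is bounded in terms of $\lambda$ alone. More precisely, $\log\lambda\ge(\log v)^{c/\log\log\log v}$ for large $v$, with an absolute constant $c>0$. Consequently, for each $\lambda$ the Johnson schemes contain only finitely many nontrivial $\lambda$-fold perfect $e$-codes, counting all radii $e\ge2$ together.

## 1. Introduction

Let $\Omega$ be a $v$-set and let $\mathcal B$ be a family of $b$ blocks, each a $k$-subset of $\Omega$. Repeated blocks are allowed. Throughout,
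$$\max\{0,2k-v\}\le d<k<v,\qquad 1\le i\le k-d,\qquad\lambda\ge1 .$$

**Definition 1.** *The pair $\mathcal D=(\Omega,\mathcal B)$ is a $\beta_\lambda(i)$ design with parameter $(v,k,d)$ if for every $(d+2i-1)$-subset $X$ there are exactly $\lambda$ blocks $B$ with $|X\cap B|\ge d+i$.*

The $\beta(i)$ designs of [2], which attain Noda's bound on $b$, are $\beta_1(i)$ designs. They are the diameter perfect codes of [1]. For $\lambda>1$ no restriction is placed on the intersections of blocks. The family of all $k$-subsets is a $\beta_\lambda(i)$ design for some $\lambda$, so the question is how small $\lambda$ can be.

There are three obvious infinite families for each $\lambda$:

- the $(d+1)$-designs, with $i=1$;
- their complements, with $i=k-d$;
- unions of $\lambda$ complementary pairs, with $(v,d)=(2k,0)$.

We call $\mathcal D$ *proper* if $1<i<k-d$ and $(v,d)\neq(2k,0)$.

For $\lambda=1$ and $i\ge3$, Bannai and Noda [2] sharpened the bound $v\le(d+2i-2)(k-d)/(i-1)$. In doing so they improved the bound of Roos for perfect $e$-codes with $e\ge2$. Etzion, Zhang and Zhong [5], [14] have since proved Delsarte's conjecture that Johnson schemes have no nontrivial perfect codes. Wang, Li and Shi [13] then showed that $S(5,8,24)$ and its complement are the only $\beta(i)$ designs with $d>0$ and $1<i<k-d$.

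For the least possible index, these results give $\lambda\ge2$. Their proofs use Steiner systems found around each block, which are not available when $\lambda>1$. (For multifold perfect codes in Hamming graphs see [9].)

We prove that the least index tends to infinity with $v$, uniformly over $3\le i\le k-d-2$ (Theorem 1 in §2). The two remaining values of $i$ are treated in part (Theorem 2). In §3 we turn to multifold perfect codes, and in §4 we bound $k-d$. The constants are not computed, so for $\lambda=1$ and small $v$ one still needs [5] and [13].

We use the notation
$$e=i-1,\quad f=k-d-i,\quad t=d+i,\quad m=t+e,\quad n=v-k,\quad u=n-e .$$
Then $k=t+f$, $t>e$ and $u>f$. Complementing all blocks interchanges $e$ with $f$ and $t$ with $u$. It preserves $\lambda$, $k-d$, $|v-2k|$ and properness. So we may assume $e\le f$. Put
$$g=f-e,\quad \mu=\min\{m,n\},\quad\delta=|m-n|,\quad \Phi=\sum_{r=0}^e\binom mr\binom{n+g}{g+r}.$$
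Note that $v=m+n+g$.

A *small sequence* is a sequence of proper designs with $e\le f$, $v\to\infty$ and $\lambda=v^{o(1)}$. Assertions about it refer to all sufficiently late members. For fixed $0<\eta\le1/10$ we consider the condition
$$f\ge v^\eta\quad\text{or}\quad\delta\le v^{1-\eta}.\tag{1.1}$$
Implied constants depend at most on $\eta$. The theorems rest on three propositions.

**Proposition 5.** *For each member of a small sequence there are integers $1\le a_1<\dots<a_e=a<\mu$ with the following properties.*

1. *$f^2\le256\lambda n$, $\ a^2\le8f\mu$, $\ a\delta\le8f\mu$ and $e\ll\sqrt a$.*
2. *$\mathcal B$ is a $\tau$-design, where $\tau=\mu-a-1$.*
3. *With $j_s=\mu-a_s$,*
$$e!\,f!\,\Phi=(n+1)\cdots(n+g)\prod_{s=1}^e j_s(v+1-j_s).\tag{1.2}$$
4. *If $e\ge2$, then $\mu\le(af)^{C_0}$, where $C_0\ge1$ is an absolute constant.*

**Proposition 6.** *A small sequence satisfying (1.1) has $f<(\log\log v)^3$.*

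**Proposition 7.** *For $0<\eta\le1/10$ there is $c>0$ such that the following holds for large $X$. Let $\Lambda$ be a positive integer and let $p_1,\dots,p_r$ be distinct primes not dividing $\Lambda$. Suppose that each $p_i$ has a power in $(X,X+X^{3/5}]$ and that*
$$X-X^{1-\eta}\le\Lambda p_1\cdots p_r\le X .$$
*Then $\log\Lambda\ge(\log X)^{c/\log\log\log X}$.*

Proposition 6 is proved in §4, and Propositions 5 and 7 in §5. Open problems are collected in §6.

**Remark.** Several ideas come from earlier work. The localization of prime powers and the sum of reciprocal exponents are due to Gordon [6] and were developed in [5], [13], [14]. The denominator of that sum is used in [14]. For $\lambda=1$, the dual Hahn polynomial of §5, the estimate of its largest zero and formula (1.2) are in [13]. Lemma 5.1 is in the spirit of Best [3], and Lemma 5.2 uses Delsarte's covering radius argument [4]. Exponential sums are applied to binomial coefficients in [7] and [12]. Proposition 7 uses the interpolation determinant and zero lemma of [10]. Loxton [11] applied simultaneous linear forms in logarithms to powers in short intervals.

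## 2. Bounds on $v$ in terms of $\lambda$

With $\tau$ as in Proposition 5, put
$$w=\max\{k,n\},\quad w'=\min\{k,n\},\quad D=w'-\tau,\quad M=v-\tau=w+D,$$
and let $G=\gcd\{\binom Mx: D\le x\le w'\}$. Note that $D\le g+a+1$.

**Lemma 2.1.**

1. *$\Phi$ divides $\lambda G$.*
2. *Suppose $2D\le w'$. Let $p$ be a prime dividing $G$, and let $p^\ell$ be its least power exceeding $w'$. Then $p^\ell$ divides an integer in $(w,M]$. If also $M<2w'$, then $p^\ell\in(w,M]$ and $p^2\nmid G$.*

**Proof.** (1) Each $m$-set meets exactly $\Phi$ of all the $k$-sets in at least $t$ points. Averaging gives $b\Phi=\lambda\binom vk$. For $k-\tau\le x\le k$, the number of blocks meeting a given $\tau$-set in a prescribed $(k-x)$-subset is therefore $\lambda\binom Mx/\Phi$. If $n<k$, replace $x$ by $M-x$.

(2) Let $x_0$ be the largest multiple of $p^{\ell-1}$ not exceeding $w'$. Then $x_0>w'/2\ge D$, and $x_0$ has a single nonzero digit in base $p$. Let $\rho$ be the residue of $M$ modulo $p^\ell$. By Lucas' theorem, $p\nmid\binom M\rho$, and $p\nmid\binom M{x_0}$ if $\rho>w'$. Hence $\rho<D$, which is the first assertion.

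If $M<2w'$, the multiple of $p^\ell$ in question is $p^\ell$ itself, and $p^{\ell+1}>M$. Adding $x_0$ to $M-x_0$ then produces at most one carry, so $p^2\nmid\binom M{x_0}$. ∎

**Lemma 2.2.**

1. *There is an absolute $\eta$ such that (1.1) holds in every small sequence with $e\ge2$.*
2. *If a small sequence satisfies (1.1) and $f<v^\eta$, then $m,n,k=v/2+O(v^{1-\eta})$ and $D\le w^{3/5}$. In particular $2D\le w'$ and $M<2w'$.*

**Proof.** Take $\eta=\min\{1/10,1/(4C_0)\}$. If $f<v^\eta$, Proposition 5 gives
$$\delta\le8f\mu/a\le8f^2\mu^{1-1/C_0}\le v^{1-\eta}.$$
This proves (1). Part (2) follows from $v=m+n+g$ and $D\ll\sqrt{fv}$. ∎

**Theorem 1.** *There are absolute constants $c>0$ and $v_0$ with the following property. Let $\mathcal D$ be a $\beta_\lambda(i)$ design with parameter $(v,k,d)$, where $3\le i\le k-d-2$ and $(v,d)\ne(2k,0)$. If $v\ge v_0$, then*
$$\log\lambda\ge(\log v)^{c/\log\log\log v}.\tag{2.1}$$
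*In particular, for each $\lambda$ there are only finitely many such designs.*

Solving (2.1) for $v$ gives $v\le\exp\big((\log\lambda)^{C\log\log\log\lambda}\big)$ for $\lambda\ge100$, with $C$ absolute.

**Theorem 2.** *Let $\varepsilon>0$. Inequality (2.1), with $c$ and $v_0$ depending on $\varepsilon$, also holds for proper designs with $i=2$ or $i=k-d-1$, provided that $|v-2k|\le v^{1-\varepsilon}$ or $k-d\ge v^\varepsilon$.*

**Proof of Theorems 1 and 2.** Counterexamples to (2.1) with $v\to\infty$ would form a small sequence. In Theorem 1 it satisfies (1.1) by Lemma 2.2. In Theorem 2 it satisfies (1.1) with $\eta=\min\{\varepsilon/2,1/10\}$, because $k-d=f+2$ and $\delta\le|v-2k|+f$. By Proposition 6 we have $f<(\log\log v)^3$. So Lemma 2.2(2) applies, and $G$ is squarefree.

Put $X=w$ and $j=\mu-a$. Then $X-X^{1-\eta/2}\le j\le X$. By (1.2) and Lemma 2.1, $j$ divides $\lambda\,e!f!\,G$. Let $p_1,\dots,p_r$ be the primes that divide $j$ but not $\lambda\,e!f!$. Each of them divides $j$ exactly once and has a power in $(X,X+X^{3/5}]$.

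The integer $\Lambda=j/(p_1\cdots p_r)$ is prime to every $p_i$ and divides $(\lambda\,e!f!)^2$. Proposition 7 gives
$$2\log\lambda+O\big((\log\log v)^4\big)\ge(\log X)^{c_1/\log\log\log X},$$
where $c_1>0$ depends only on $\eta$. Hence (2.1) holds with $c=c_1/2$. ∎

## 3. Application to multifold perfect $e$-codes

A *$\lambda$-fold perfect $e$-code* in $J(v,k)$ is a family of $k$-sets such that every $k$-set lies within Johnson distance $e$ of exactly $\lambda$ members. We take the radius in the usual range $2e+1\le\min\{k,v-k\}$. We call the parameters $v=2k=4e+2$ *trivial*, since complementary pairs then give such codes for every $\lambda$.

**Theorem 3.** *A nontrivial $\lambda$-fold perfect $e$-code in $J(v,k)$ with $e\ge2$ and $v\ge v_0$ satisfies (2.1). Hence for each $\lambda$ there are only finitely many such codes, over all $v$, $k$ and $e\ge2$. For fixed $\varepsilon>0$, the same holds for $e=1$ in the range $|v-2k|\le v^{1-\varepsilon}$, with constants depending on $\varepsilon$.*

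**Proof.** The code is a proper $\beta_\lambda(e+1)$ design with $d=k-2e-1$. Apply Theorems 1 and 2. ∎

## 4. Bounds on $k-d$

Unless $k-d$ is very small, the index is at least a power of $v$.

**Theorem 4.** *There is an absolute $c'>0$ such that every design as in Theorem 1 with $v$ large and $\lambda\le v^{c'}$ satisfies $k-d\le3(\log\log v)^3$.*

**Proof.** Otherwise there is a small sequence of counterexamples. Since $k-d\le2f+1$, this contradicts Lemma 2.2(1) and Proposition 6. ∎

We need the following special case of [12, Proposition 1.13]. For fixed $C$ and $4\le\xi\le P^C$,
$$\sum_{P\le p\le2P}\exp\frac{2\pi\sqrt{-1}\,\xi}{p}=\int_P^{2P}\exp\Big(\frac{2\pi\sqrt{-1}\,\xi}{y}\Big)\frac{dy}{\log y}+O_C\Big(\frac P{\log^2P}\Big),\tag{4.1}$$
where $p$ runs over primes. Integration by parts shows that the sum is $o(P/\log P)$ if $\xi/P\to\infty$.

**Proof of Proposition 6.** Suppose that $f\ge(\log\log v)^3$ along a subsequence. Put $\nu=\max\{m,n\}$, so that $\nu\ge v/3$. Proposition 5(1) gives $v=2\mu+\delta+g\ll f\mu$, and
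$$f\le v^{1/2+o(1)},\qquad\mu\ge v^{1/2-o(1)},\qquad e\le v^{3/8+o(1)}.\tag{4.2}$$
If $\nu\ge\mu\log^2v$, then $\delta\ge\nu/2$, and so
$$f\ge v^\eta,\qquad e\le a\le16f\mu/\nu\le16f/\log^2v,\qquad g\sim f.\tag{4.3}$$
We may assume that one of the following cases holds throughout.

*Case 1: $m\ge n\log^2v$.* Here $D=a+1$, so $G\le v^{a+1}=\exp(o(f))$. Also $\Phi\ge\binom{u+f}f\ge2^f$. Thus $\lambda\ge\Phi/G\ge\exp(f/2)$, contrary to $\lambda=v^{o(1)}$.

*Case 2: $n\ge m\log^2v$.* For $a+1\le h\le m$, the number of blocks through an $(m-h)$-set is $\lambda\binom{n+g+h}{g+h}/\Phi$. Multiplying this by $\prod_s j_s(v+1-j_s)$ and using (1.2), we find that
$$\lambda\,e!\,\frac{\prod_{l=1}^h(n+g+l)}{\prod_{l=e+1}^h(g+l)}\quad\text{is an integer.}\tag{4.4}$$

Put $P=\min\{f,m\}/\log v$. By (4.2) and (4.3),
$$P\ge v^{\eta/2},\qquad a=o(P),\qquad P=o(g),\qquad g=o(n).$$
So $|h_1g+h_2(n+g)|/P\to\infty$ for each fixed nonzero $(h_1,h_2)\in\mathbb Z^2$. By (4.1) and Weyl's criterion, the points $(g/p,(n+g)/p)$ with $p\in[P,2P]$ prime become equidistributed modulo 1.

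Choose such a prime with fractional parts $\{g/p\}\in(0.6,0.9)$ and $\{(n+g)/p\}\in(0,0.4)$. Take $h=\lfloor p/2\rfloor$, which lies in $[a+1,m]$. Then $p$ divides the lower product in (4.4), but divides neither the upper product nor $e!$. Hence $p\mid\lambda$ and $\lambda\ge v^{\eta/2}$, a contradiction.

*Case 3: $\nu<\mu\log^2v$.* By (4.2),
$$\Phi\ge(m/e)^e(n/f)^f\ge v^{5e/8+f/2-o(f)}\ge v^{e+f/8-o(f)}.$$
Since $\Phi\le\lambda\gcd(\Phi,G)$, it suffices to show that $\gcd(\Phi,G)\le v^{e+o(f)}$.

We have $w'\ge\mu\ge v/(3\log^2v)$ and $D\ll\sqrt{f\mu}$, so $2D\le w'$. Put $U=M/w'$. Then $U\le3\log^2v$, and $U<2$ if $f<v^\eta$. Every prime power dividing $G$ is at most $M\le v$, since it divides some $\binom Mx$.

A prime $p>w'$ dividing $\Phi$ divides some $v+1-j_s$ or one of $n+1,\dots,n+g$, by (1.2). There are at most $e$ primes of the first kind, because $v<w'^2$. As $n+g\le M$, a prime of the second kind lies in $(n/l,(n+f)/l]$ for some integer $l\le U$. By the Brun–Titchmarsh inequality the number of these is
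$$\ll\sum_{l\le U}\frac{f}{l\log(f/l)}=o(f).$$
So the primes $p>w'$ contribute at most $v^{e+o(f)}$.

For a prime $p\le w'$ dividing $G$, Lemma 2.1 gives $lp^\ell\in(w,M]$ with $l\le U$, $2\le\ell\le2\log v$ and $p^\ell>w'$. Distinct $\ell$-th powers above $w'$ differ by at least $\sqrt{w'}$. So each pair $(l,\ell)$ accounts for at most $1+D/\sqrt{w'}\ll\sqrt f$ primes.

If $f\ge v^\eta$, there are $O(\sqrt f\log^3v)=o(f)$ such primes in all. If $f<v^\eta$, then $l=1$, $G$ is squarefree and $p\le v^{1/\ell}$, so their product is $v^{O(\sqrt f\log\log v)}$. In both cases they contribute $v^{o(f)}$. ∎

## 5. Proofs of the basic propositions

### 5.1. Proof of Proposition 5

To begin with, let $\mathcal D$ be any proper design with $e\le f$. For an $m$-set $X$, let $H_r(X)$ be the number of blocks with $|X\setminus B|\le r$. Thus $H_{-1}=0$ and $H_e=\lambda$. Let $L$ be the Laplacian of the Johnson graph $J(v,m)$. Its eigenspaces $U_j$, for $0\le j\le\min\{m,v-m\}$, have eigenvalues $j(v+1-j)$.

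If $|X\setminus B|=r$, then $X$ has $b_r=(m-r)(n-r)$ neighbours $X'$ with $|X'\setminus B|=r+1$, and $c_r=r(g+r)$ neighbours with $|X'\setminus B|=r-1$. Hence
$$LH_r=b_r(H_r-H_{r-1})-c_{r+1}(H_{r+1}-H_r).$$
It follows that $H_r=\Psi_r(L)H_0$, where $\Psi_{-1}=0$, $\Psi_0=1$ and
$$c_{r+1}\Psi_{r+1}(y)=(b_r+c_{r+1}-y)\Psi_r(y)-b_r\Psi_{r-1}(y).$$
Setting $y=0$ gives
$$\Psi_e(0)=\sum_{r=0}^e\frac{b_0\cdots b_{r-1}}{c_1\cdots c_r}=\Phi\Big/\binom{n+g}g.\tag{5.1}$$

Put $N=\mu-1$ and $\zeta=g+\delta+1$. Substitute
$$y=(\mu-x)(v+1-\mu+x)=\mu(v+1-\mu)-Y,\qquad Y=x(x+\zeta).$$
With $\alpha_r=(g+r+1)(N-r)$ and $\omega_r=r(\mu+\delta-r)$, the polynomials $Q_r(Y)=c_1\cdots c_r\Psi_r(y)$ satisfy
$$Q_{r+1}=(Y-\alpha_r-\omega_r)Q_r-\alpha_{r-1}\omega_rQ_{r-1}.\tag{5.2}$$
So they are the monic dual Hahn polynomials with parameters $(g,\delta,N)$. We use three facts from [8, §9.6]. Write $y_l=l(l+\zeta)$ and $R(x)=Q_e(x(x+\zeta))$.

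First,
$$Q_e(Y)=\sum_{r=0}^e(-1)^{e-r}\binom er\alpha_r\cdots\alpha_{e-1}\prod_{l=0}^{r-1}(Y-y_l).\tag{5.3}$$

Second, the $Q_r$ are orthogonal for a positive weight on $y_0,\dots,y_N$. So the nonnegative zeros of $R$ are real numbers $0<a_1<\dots<a_e=a<N$.

Third,
$$q(x)R(x)=A(x)R(x+1)+C(x)R(x-1),\qquad q=A+C-e,\tag{5.4}$$
where
$$A(x)=\frac{(x+g+1)(x+\zeta)(N-x)}{(2x+\zeta)(2x+\zeta+1)},\qquad C(x)=\frac{x(x+\delta)(x+\zeta+N)}{(2x+\zeta-1)(2x+\zeta)}.$$

**Lemma 5.1.**

1. *No two of the $a_s$ are consecutive integers, and none equals $N-1$.*
2. *The number of $s$ for which both $a_s$ and $a_{s+1}$ are integers is $O(1+\sqrt a)$.*

**Proof.** (1) Two consecutive integer zeros would give $R(0)=0$ by (5.4). Next, put $d'=v-2k+d\ge0$. Then $A(N)=0$ and
$$q(N)=\frac{(m-1)(n-1)}{v-2}-e=\frac{ed'+fd+dd'}{v-2},$$
which is positive because $\mathcal D$ is proper. So (5.4) at $x=N$ gives $R(N-1)\ne0$.

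(2) Call $(a_s,a_{s+1})$ a *gap* if both ends are integers. At the midpoint of a gap of length 2, $q$ vanishes. Since $q$ is a nonzero rational function of bounded degree, there are $O(1)$ such gaps.

In a longer gap $R$ has constant sign, so $q>0$ at the interior integers by (5.4). Consider the tridiagonal matrix indexed by these integers, with zero diagonal and with entries $C(x)/q(x)$ and $A(x)/q(x)$ in row $x$. It has the positive eigenvector $|R|$ with eigenvalue 1, so its spectral radius is 1. It is similar to the symmetric tridiagonal matrix with off-diagonal entries $\sqrt{\sigma(x)}$, where
$$\sigma(x)=\frac{A(x)C(x+1)}{q(x)q(x+1)}.$$

As $x\to\infty$ we have $A\sim-x/4$, $C\sim x/4$ and $q$ bounded. So $\sigma$ is a nonconstant rational function of bounded degree. Hence $O(1)$ points cut the real line into intervals on which $\sigma$ is strictly monotone.

Two gaps of equal length inside one such interval would give two matrices, one with strictly larger off-diagonal entries than the other. By the Perron–Frobenius theorem they could not both have spectral radius 1. So the gaps inside one interval have distinct lengths. These lengths sum to at most $a$, so there are $O(\sqrt a)$ of them. ∎

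**Lemma 5.2.** *$\mathcal B$ is a 2-design and a $(\mu-\lfloor a\rfloor-1)$-design. If exactly $s_0$ of the $a_s$ are integers, then*
$$\lambda\ge\prod_{s_0<r\le e}\frac{tu}{rf}.\tag{5.5}$$

**Proof.** Since $\Psi_e(L)H_0$ is constant, $H_0$ can have a component in $U_j$ with $j\ge1$ only if $\mu-j$ is one of the $a_s$. This excludes $j=1$, $j=2$ and $j<\mu-a$. The indicator of the $m$-sets containing a given $l$-set lies in $U_0+\dots+U_l$. Its inner product with $H_0$ is $\binom{k-l}{m-l}$ times the number of blocks containing that $l$-set. The first assertion follows.

Apply to $H_0$ the product of the $s_0$ operators $j(v+1-j)-L$, where $j=\mu-a_s$ is an integer. The result is a positive constant. So every $m$-set is within distance $s_0$ of the support of $H_0$, that is, $H_{s_0}\ge1$ everywhere.

Put $V_r=\sum_{l\le r}\binom k{g+l}\binom nl$. The sum of $H_r$ over all $m$-sets is $bV_r$, so $\lambda\ge V_e/V_{s_0}$. For $1\le l\le r\le e$, the ratio of the $l$-th term of $V_r$ to the preceding term is $b_{l-1}/c_l\ge tu/(rf)$. Hence
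$$V_r\ge\frac{tu}{rf}V_{r-1},\tag{5.6}$$
and (5.5) follows. ∎

The next lemma takes the place of Fisher's inequality for the local Steiner systems.

**Lemma 5.3.** *If $tu\ge8ef$, then $f^2\le256\lambda n$.*

**Proof.** Let $Z$ be an $(m-2)$-set, and put $v'=|\Omega\setminus Z|=u+f+2\le2n$. Let $\mathcal B_0,\mathcal B_1,\mathcal B_2$ consist of the blocks meeting $Z$ in at least $t$, exactly $t-1$ and exactly $t-2$ points. For $x,y\notin Z$ put
$$T^Z_{xy}=|\mathcal B_0|-\lambda+\sum_{B\in\mathcal B_1}\big(1_B(x)+1_B(y)-1_B(x)1_B(y)\big)+\sum_{B\in\mathcal B_2}1_B(x)1_B(y).$$
Definition 1, applied to $Z\cup\{x,y\}$, says that $T^Z$ is diagonal. It also shows that each point outside $Z$ lies in at most $\lambda$ blocks of $\mathcal B_1$, and each pair in at most $\lambda$ blocks of $\mathcal B_2$. Therefore
$$\operatorname{rank}T^Z\le2+|\mathcal B_1|+|\mathcal B_2|\le2+\frac{\lambda v'}f+\frac{\lambda v'^2}{f^2}\le\frac{4\lambda v'^2}{f^2}.$$
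It remains to find $Z$ for which $T^Z$ has at least $v'/32$ nonzero diagonal entries.

For an $(m-1)$-set $Y$, let $\gamma(Y)=\lambda-|\{B:|B\cap Y|\ge t\}|$. Every point outside $Y$ lies in exactly $\gamma=\gamma(Y)$ of the blocks with $|B\cap Y|=t-1$. So there are $\gamma(u+f+1)/(f+1)$ such blocks, and each misses $e$ points of $Y$.

For $x\in Y$, the entry $T^{Y\setminus\{x\}}_{xx}$ is the number of these blocks through $x$, minus $\gamma$. It vanishes only if exactly $\gamma u/(f+1)$ of them miss $x$. If $\gamma>0$, this happens for at most $e(u+f+1)/u\le e+t/4$ points $x$. At least $3t/4-1\ge t/4\ge m/8$ points of $Y$ then give a nonzero entry.

Now obtain $Y$ by deleting a random point $y$ from a random $m$-set $X$. Then $\gamma(Y)$ counts the blocks through $y$ with $|B\cap X|=t$. By (5.6) its mean is
$$\lambda\,\frac tm\Big(1-\frac{V_{e-1}}{V_e}\Big)\ge\frac\lambda4 .$$
Since $\gamma\le\lambda$, at least a quarter of all $Y$ have $\gamma>0$. So $T^Z_{xx}\neq0$ for at least $1/32$ of all pairs $(Z,x)$, as required. ∎

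Now let $\mathcal D$ run through a small sequence.

*All the $a_s$ are integers.* At least $2s_0-e-1$ indices $s$ have both $a_s$ and $a_{s+1}$ integral. So if $s_0>2e/3$, Lemma 5.1 gives $e\ll\sqrt\mu$. If $s_0\le2e/3$, then (5.5) and $tu>ef$ give $\lambda\ge\prod_{2e/3<r\le e}(e/r)$, so $e\ll1+\log\lambda$.

Suppose $tu<8ef$. Then $t<8e$ and $u<8f$, so $\mu\le m<9e$ and $k>v/18$. By the preceding paragraph, $m\ll1+\log\lambda=o(\log v)$. Fisher's inequality for the 2-design $\mathcal B$ gives $b\ge v$. Hence
$$\lambda\ge b\binom km\Big/\binom vm\ge v\cdot20^{-m}=v^{1-o(1)},$$
a contradiction. So $tu\ge8ef$, and $f^2\le256\lambda n$ by Lemma 5.3.

If $n\ge\sqrt v$, then $u/f\gg\sqrt{n/\lambda}$. If $n<\sqrt v$, then $t/e\gg\sqrt v$. In both cases $tu/(ef)>\lambda$, and (5.5) forces $s_0=e$.

Part (2) now follows from Lemma 5.2, and $e\ll\sqrt a$ from Lemma 5.1. Since $c_1\cdots c_e=e!f!/g!$, factoring $\Psi_e$ in (5.1) gives (3).

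*The size of $a$.* Put
$$\alpha=\alpha_{e-1}=f(\mu-e),\qquad\theta_s=a_s-s+1,\qquad\theta=\frac1e\sum_s\theta_s,\qquad Y_s=a_s(a_s+\zeta).$$
By Lemma 5.1(1), the $\theta_s$ increase and $\theta_s\ge s$. So $\theta\ge(e+1)/2$. The second coefficient in (5.3) gives $\sum_s Y_s=\sum_{l<e}y_l+e\alpha$, that is,
$$\sum_s\theta_s(\theta_s+2s-2+\zeta)=e\alpha.\tag{5.7}$$
Hence $\delta\le\zeta\le\alpha/\theta\le2f\mu/e$. For $r<e$ we thus have $\alpha_r\le f\mu$ and $\omega_r\le3f\mu$. The $Y_s$ are the eigenvalues of the symmetric tridiagonal matrix belonging to (5.2), so
$$a(a+\zeta)\le(1+\sqrt3)^2f\mu\le8f\mu .$$
This completes (1).

*Proof of (4).* Let $e\ge2$ and $W=\zeta+e-1$. Equation (5.7) reads
$$W=\frac\alpha\theta-Z,\qquad Z=\frac{\sum_s\theta_s(\theta_s+2s-e-1)}{\sum_s\theta_s}\ge\theta.\tag{5.8}$$
The inequality holds because the $\theta_s$ increase.

Let Var denote the variance of a list of $e$ numbers. The first three coefficients of (5.3) give
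$$\operatorname{Var}(Y_s)=\operatorname{Var}(y_l)+2\alpha(y_{e-1}-\bar y)+(e-1)\alpha(\alpha-\alpha_{e-2}),$$
where $\bar y$ is the mean of $y_0,\dots,y_{e-1}$. Here $\alpha-\alpha_{e-2}=\alpha/f-f+1$. Evaluating the other terms gives
$$\frac{\operatorname{Var}(Y_s)}{e-1}=\alpha\Big(W+\frac\alpha f-f+\frac{e+1}3\Big)+\frac{(e+1)W^2}{12}+\frac{(e+1)(e^2-4)}{180}.\tag{5.9}$$

Keep $e$, $f$ and the $a_s$ fixed. Regard $\alpha$ as a real variable, with $W$ and $\zeta$ determined by (5.8). Both sides of (5.9) become polynomials in $\alpha$ of degree at most 2, and the left side is never negative.

Take $\alpha=(e+1)Z/6$ and put $\rho=(e+1)/\theta\le2$. Since $f\ge2(e+1)/3$ and $Z\ge(e+1)/2$, the right side is at most
$$(e+1)Z^2\Big(\frac{\rho^2}{432}-\frac1{24}\Big)-\frac{(e+1)^2Z}{18}+\frac{(e+1)^3}{180}<0 .$$
So (5.9) is not an identity. After clearing denominators, the actual value of $\alpha$ is therefore a root of a nonzero integer polynomial. Its coefficients are at most $(af)^{O(1)}$ in size, because $e\le a$. Hence $\mu\le\alpha\le(af)^{C_0}$. ∎

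### 5.2. Proof of Proposition 7

The notation here is independent of the preceding sections. Put $x=\log X$ and $h=\log\Lambda$. We may assume $h\le x^{1/10}$, so that $r\ge1$. Let $p_i^{\ell_i}\in(X,X+X^{3/5}]$, numbered so that $2\le\ell_1\le\dots\le\ell_r\le2x$. Put
$$K=\ell_1\cdots\ell_r,\qquad\rho=1-\sum_i1/\ell_i .$$
Since $X\ge p_1\cdots p_r>X^{1-\rho}$, we have $\rho>0$. Hence $\rho\ge1/K$, and at most one $\ell_i$ equals 2.

For $s\ge3$, distinct $s$-th powers above $X$ differ by more than $X^{2/3}$. So any two of the $\ell_i$ have greatest common divisor at most 2. Consequently at most $\pi(y)+1$ of them are at most $y$, and $\ell_i\gg i\log i$. If $\ell_i>4x/\log x$, then $p_i<\sqrt x$. Thus $r\ll x/\log^2x$ and $\log K=o(x)$.

We have $|\log p_i-x/\ell_i|\le X^{-2/5}$ and $|h-\rho x|\le3X^{-\eta}$. It follows that $h\ge x/(2K)$. In particular
$$\Lambda\ge2,\qquad K\ge x^{4/5},\qquad h\le K^{1/8}.$$

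Let $\Gamma$ be the set of integers $\alpha=\Lambda^{s_0}p_1^{s_1}\cdots p_r^{s_r}$ with all $s_i\ge0$. This representation is unique, so we may define
$$z(\alpha)=s_0\rho+\sum_is_i/\ell_i\in K^{-1}\mathbb Z .$$
Then $z(\alpha\alpha')=z(\alpha)+z(\alpha')$, and
$$|\log\alpha-xz(\alpha)|\le X^{-\eta/2}\qquad(\alpha\in\Gamma,\ \alpha\le X).\tag{5.10}$$
Put $\kappa=\eta/1000$.

**Lemma 5.4.** *If $2\le E\le K$ and $1\le H\le\kappa x\log E/\log K$, then fewer than $2Ex$ elements of $\Gamma$ satisfy $\log\alpha\le H$.*

**Proof.** Otherwise some set $\Sigma$ of at least $x$ such elements has all its logarithms in an interval $[\omega,\omega+H/E]$ with $0\le\omega\le H$. Distinct elements of $\Sigma$ have logarithms at least $\exp(-H)\ge X^{-\kappa}$ apart. So $z$ is injective on $\Sigma$ by (5.10). Put
$$T=\Big\lceil\frac{8\log K}{\log E}\Big\rceil,\qquad S=\Big\lfloor\frac{\eta x}{4T\log E}\Big\rfloor,\qquad L=ST .$$
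As $T\log E\le9\log K=o(x)$, we have $L\log E\sim\eta x/4$, $E^L\le X^{\eta/4}$ and $L\le x$.

Consider the integer matrix with entries $(Kz(\alpha))^a\alpha^b$. Its rows are indexed by $0\le a<S$, $0\le b<T$, and its columns by the products $\alpha$ of two elements of $\Sigma$.

We claim that its rank is $L$. If not, some polynomial $\sum_{i=1}^sP_i(Z)Y^{b_i}$ vanishes at all the points $(z(\alpha),\alpha)$. Here the $b_i<T$ are distinct, and the $P_i$ are nonzero of degree less than $S$. Choose distinct $\alpha_1,\dots,\alpha_s\in\Sigma$ and form
$$\det\big(P_i(Z+z(\alpha_l))\,\alpha_l^{b_i}\big)_{l,i}.$$
This polynomial in $Z$ has degree less than $L$. Its leading coefficient is a nonzero multiple of $\det(\alpha_l^{b_i})$, which is nonzero by Descartes' rule of signs. But it vanishes at $Z=z(\alpha)$ for every $\alpha\in\Sigma$, since $(\alpha^{b_i})_i$ is then in the kernel. This gives at least $L$ zeros, a contradiction.

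Let $\Delta$ be a nonzero $L\times L$ minor, so that $|\Delta|\ge1$. For each column $\alpha$, the number $w=xz(\alpha)$ satisfies $|w-2\omega|\le3H/E$. On the disc $|w-2\omega|\le3H$, the function
$$\varphi_{ab}(w)=(Kw/x)^a\exp(bw)$$
is bounded by $\Theta=K^S\exp(5TH)$. By (5.10), each entry differs from $\varphi_{ab}(w)$ by at most $2T\Theta X^{-\eta/2}\le\Theta E^{-L}$.

By Cauchy's estimates, each row of the minor is therefore a sum of $L+1$ vectors. For $0\le l<L$, the $l$-th is a multiple of $((w-2\omega)^l)_w$ with entries at most $\Theta E^{-l}$. The last has entries at most $3\Theta E^{-L}$. Expand $\Delta$ by multilinearity. Terms in which some $l<L$ is used twice vanish, so
$$1\le(L+1)^L\,L!\,(3\Theta)^L\,E^{-L(L-1)/2}.$$
Since $S\log K\le\frac18L\log E$, taking logarithms gives $5TH\ge(3\eta/32-o(1))x$. But $5TH\le45\kappa x=0.045\,\eta x$, a contradiction. ∎

Let $n(\varepsilon)$ be the number of nonnegative integer vectors $(s_1,\dots,s_r)$ with $\sum s_i/\ell_i\le\varepsilon$. Allowing $0\le s_0\le\varepsilon x/h$, we obtain at least $\varepsilon x\,n(\varepsilon)/h$ elements of $\Gamma$ with $\log\alpha\le3\varepsilon x$. So Lemma 5.4 gives
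$$h>\frac{\varepsilon\,n(\varepsilon)}{2E}\qquad\text{whenever }\ 2\le E\le K\ \text{ and }\ \frac1x\le3\varepsilon\le\frac{\kappa\log E}{\log K}.\tag{5.11}$$
We use (5.11) twice.

First take $E=K^{1/4}$ and $\varepsilon=\kappa/12$. Comparison with the volume of the simplex gives $n(\varepsilon)\ge\varepsilon^rK/r!$. Since $h\le K^{1/8}$, we obtain $K^{1/2}<2\,r!\,\varepsilon^{-r-1}$. As $K\ge x^{4/5}$, it follows that $r\to\infty$ and
$$\log K\le3r\log r,\qquad r\gg\frac{\log x}{\log\log x}.\tag{5.12}$$

The largest $\lceil r/2\rceil$ exponents $\ell_i$ are at least $c_2r\log r$, for an absolute $c_2>0$. Fix $0<\theta<1/8$ with $\log(1/(4\theta))\ge18/(\kappa c_2)$, and put
$$s=\lceil\theta r\rceil,\qquad\varepsilon=\frac s{c_2r\log r},\qquad E=(4\theta)^{-s/2}.$$
Choosing $s$ of these exponents shows that
$$n(\varepsilon)\ge\binom{\lceil r/2\rceil}s\ge E^2 .$$
In particular $E\le2^r\le K$. By (5.12) and the choice of $\theta$, the conditions in (5.11) hold. Hence
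$$h>\varepsilon E/2\ge\exp(c_3r)\ge x^{c/\log\log x},$$
with $c_3,c>0$ depending only on $\eta$. ∎

## 6. Open problems

One would like (2.1) for every proper design. Theorems 1 and 2 leave only the case $e=1$ with $k-d<v^\varepsilon$ and $|v-2k|>v^{1-\varepsilon}$. There $R$ has a single positive zero, and (5.9) is not available.

**Problem 1.** *For each $\lambda\ge2$, are there only finitely many proper $\beta_\lambda(2)$ designs?*

The family of all $k$-subsets has $\lambda=O(v^4)$ when $e=f=2$. So no bound uniform in the parameters can exceed a power of $v$. Theorem 4 gives a power of $v$ except when $k-d$ is very small.

**Problem 2.** *Can (2.1) be replaced by $\lambda\ge v^c$?*

**Problem 3.** *Determine all proper $\beta_2(i)$ designs.*

## References

[1] R. Ahlswede, H. Aydinian and L. Khachatrian, On perfect codes and related concepts, Des. Codes Cryptogr. 22 (2001).

[2] E. Bannai and R. Noda, Some bounds for the number of blocks III, arXiv:1404.3821.

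[3] M. R. Best, Perfect codes hardly exist, IEEE Trans. Inform. Theory 29 (1983).

[4] P. Delsarte, An algebraic approach to the association schemes of coding theory, Philips Res. Rep. Suppl. 10 (1973).

[5] T. Etzion, X. Zhang and W. Zhong, There are no nontrivial perfect codes in the Johnson scheme, arXiv:2609.23128.

[6] D. M. Gordon, Perfect single error-correcting codes in the Johnson scheme, arXiv:math/0508575.

[7] A. Granville and O. Ramaré, Explicit bounds on exponential sums and the scarcity of squarefree binomial coefficients, Mathematika 43 (1996).

[8] R. Koekoek, P. Lesky and R. Swarttouw, *Hypergeometric Orthogonal Polynomials and Their q-Analogues*, Springer, 2010.

[9] D. S. Krotov, Multifold 1-perfect codes, arXiv:2212.03644.

[10] M. Laurent, M. Mignotte and Yu. Nesterenko, Formes linéaires en deux logarithmes et déterminants d'interpolation, J. Number Theory 55 (1995).

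[11] J. H. Loxton, Some problems involving powers of integers, Acta Arith. 46 (1986).

[12] K. Matomäki, M. Radziwiłł, X. Shao, T. Tao and J. Teräväinen, Singmaster's conjecture in the interior of Pascal's triangle, Q. J. Math. 73 (2022).

[13] X. Wang, S. Li and M. Shi, A complete classification of diameter-perfect codes in Johnson space, arXiv:2612.48149.

[14] X. Zhang and W. Zhong, The last seven open radii for perfect codes in the Johnson scheme, arXiv:2609.23368.
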